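# Hanging branches: a quadratic Barát–Thomassen theorem and the Klimošová–Thomassé conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a tree with $m$ edges and $\ell$ leaves, and let $G$ be a simple graph whose number of edges is divisible by $m$. We prove that $G$ decomposes into copies of $T$ if it is $O(m^2)$-edge-connected. The best previous bound was exponential, and a polynomial bound was conjectured by Hasanvand. We also prove that edge-connectivity $O(\ell)$ suffices when the minimum degree is at least a constant times $m^4$. This proves a conjecture of Klimošová and Thomassé, with the optimal order of dependence on $\ell$.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. Throughout, $T$ is a tree with $m\ge2$ edges and $\ell$ leaves. A *$T$-decomposition* of a graph is a partition of its edges into copies of $T$. The *size* $e(G)$ of $G$ is its number of edges.

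### Previous results

Barát and Thomassen [1] conjectured that there is a constant $k_T$ such that every $k_T$-edge-connected graph of size divisible by $m$ has a $T$-decomposition. Bensmail, Harutyunyan, Le, Merker and Thomassé [2] proved this with a superexponential bound on $k_T$, building on work of Merker [14].

The best general bound is due to Hasanvand [6]. He showed that edge-connectivity $O(m)$ and minimum degree $2^{O(m)}$ suffice, so $k_T\le 2^{O(m)}$. He conjectured that $k_T$ is bounded by a polynomial in $m$ [6, Conjecture 4.2]. Polynomial bounds were known for special trees, such as stars [12] and trees of diameter three [14].

A second question is how much edge-connectivity is needed when the minimum degree is large. For paths, Bensmail, Harutyunyan, Le and Thomassé [3] showed that $24$ suffices, and Klimošová and Thomassé [11] reduced this to $3$. It was conjectured in [3] that in general a function of the maximum degree of $T$ suffices. Klimošová and Thomassé disproved this [10] and proposed the following replacement [11, Conjecture 5].

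> There is a function $f$ such that, for every tree $T$ with $m$ edges and $\ell$ leaves, every $f(\ell)$-edge-connected graph with minimum degree at least $f(m)$ and size divisible by $m$ has a $T$-decomposition.

To our knowledge, this was open for every $\ell\ge3$.

### New results

We prove both conjectures.

**Theorem 1.** Every $10^{10}m^2$-edge-connected graph of size divisible by $m$ has a $T$-decomposition.

**Theorem 2.** There is an absolute constant $C$ such that every $32000\ell$-edge-connected graph with minimum degree at least $Cm^4$ and size divisible by $m$ has a $T$-decomposition.

The linear dependence on $\ell$ is necessary. Take two highly connected graphs, each of size $1$ modulo $m$, and join them by a matching of $m-2$ edges. In a decomposition into stars $K_{1,m}$, the stars centred in the first graph would cover its edges and at most $m-2$ further edges. This is impossible modulo $m$.

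We have not optimised the constants. The conjecture of Barát, Gerbner and Thomassé that $k_T$ is linear in $m$ (see [6, Conjecture 4.1]) remains open.

### Method

Our starting point is the idea used by Botler and Talon [4] to decompose $8$-regular graphs into paths of length four. They first allow pieces with repeated vertices. They then remove the repetitions by switching *hanging edges*, which they arrange in advance so that the switches cannot be blocked.

We use this idea twice. Switching hanging edges moves any uncovered edges into a sparse graph fixed in advance. We decompose that graph into possibly self-intersecting copies of $T$. We then repair each copy by switching whole *hanging branches* with $m$ prepared copies, which produces $m+1$ genuine copies in one step. Subtrees are also exchanged in [2], but over many rounds and at exponential cost.

For Theorem 2 we cut the graph into highly connected cells. We correct their sizes modulo $m$ by varying where copies of $T$ cross between them, and then apply Theorem 1 in each cell.

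## 2. Tools

A multigraph is *$k$-tree-connected* if it has $k$ edge-disjoint spanning trees. It is *even* if all its degrees are even. We use the following published results.

**(F1)** (Nash-Williams [15], Tutte [17].) A multigraph is $k$-tree-connected if and only if every partition of its vertices into $t$ parts has at least $k(t-1)$ crossing edges. In particular, every $2k$-edge-connected multigraph is $k$-tree-connected.

**(F2)** (Lovász, Thomassen, Wu and Zhang [12].) A $3q$-edge-connected multigraph has an orientation with any prescribed out-degrees modulo $q$, provided their sum is congruent to its size.

**(F3)** (Haxell [7].) Let $\mathcal H_1,\dots,\mathcal H_n$ be families of sets of size at most $s$. Suppose that, for each nonempty $I\subseteq[n]$, every set meeting all members of $\bigcup_{i\in I}\mathcal H_i$ has more than $(2s-1)(|I|-1)$ elements. Then one can choose pairwise disjoint sets, one from each family.

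**(F4)** (Nash-Williams [16].) Let $k$ be even. The vertices of a $k$-edge-connected graph can be split into *clones*, with the edges at each vertex distributed among its clones, so that the new graph is $k$-edge-connected and all its degrees lie in $[k,2k)$.

**(F5)** (Hilton [8].) For every $r\ge1$, an even graph decomposes into $r$ even spanning subgraphs whose degrees at any one vertex differ by at most $2$.

We also use four elementary facts.

- **(E1)** A spanning bipartite subgraph with the most edges contains at least half of every edge cut.
- **(E2)** Every graph has an orientation with out-degrees at least $\lfloor d(v)/2\rfloor$. By sharing out the out-edges, it decomposes into $r$ spanning subgraphs with degrees at least $\lfloor d(v)/(2r)\rfloor$.
- **(E3)** The union of two edge-disjoint spanning trees contains a connected even spanning subgraph. (Use the second tree to correct the parities of the first.)
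- **(E4)** A bipartite graph with edge weights in $[0,1]$ has a subgraph in which each degree is the weighted degree rounded up or down. Hence a bipartite graph with all degrees divisible by $r$ decomposes into $r$ subgraphs with degrees $d(v)/r$.

The next lemma uses the iterated rounding of Király, Lau and Singh [9].

**Lemma 3.** If a loopless multigraph $G$ is $K$-tree-connected and $k\le K$, then it has $k$ edge-disjoint spanning trees whose union has degree at most $\frac kK d_G(v)+4$ at every vertex $v$.

*Proof.* The unions of $k$ edge-disjoint spanning trees are the bases of a matroid. Intersect its base polytope with the constraints
$$\sum_{e\ni v}x_e\le \tfrac kK d_G(v)\qquad(v\in W),$$
where initially $W=V(G)$. Averaging over the $k$-subsets of $K$ disjoint trees gives a feasible point.

Take an extreme point, and fix its integral coordinates permanently. Suppose that the set $E^*$ of fractional coordinates is nonempty. By uncrossing, the tight rank constraints are spanned by those of a chain of sets. Each successive difference in the chain has integral weight, so it contains either no element of $E^*$ or at least two. The rank constraints therefore give at most $|E^*|/2$ independent equations on $E^*$, and so $|W|\ge|E^*|/2$.

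It follows that some $v\in W$ meets at most four edges of $E^*$. Remove $v$ from $W$ and repeat. The process ends at an integral point, which violates each removed constraint by at most four. ∎

A copy of a rooted tree *avoids* a set $Z$ if none of its non-root vertices lies in $Z$.

**Lemma 4.** Let $R$ be a graph. For each $i\in[n]$, let $S_i$ be a rooted tree with between $1$ and $s$ edges, let $v_i\in V(R)$, and let $Z_i$ be a set of at most $z$ vertices. Put $c(v)=|\{i:v_i=v\}|$. If
$$d_R(v)\ge 2(s+z)+4s\,c(v)\quad\text{for all }v,$$
then $R$ contains edge-disjoint copies of the $S_i$ such that the $i$th copy is rooted at $v_i$ and avoids $Z_i$.

*Proof.* Let $\mathcal H_i$ consist of the edge sets of the admissible copies of $S_i$. Suppose that $W\subseteq E(R)$ meets every member of $\bigcup_{i\in I}\mathcal H_i$. Repeatedly delete from $R-W$ a vertex of current degree less than $s+z$, and let $P$ be the set of deleted vertices.

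An admissible copy of $S_i$ can be built greedily in the remaining graph unless $v_i\in P$. Hence $v_i\in P$ for all $i\in I$. Counting the edges that meet $P$ gives
$$|W|+(s+z)|P|\ \ge\ \tfrac12\sum_{v\in P}d_R(v)\ \ge\ (s+z)|P|+2s|I|.$$
Thus $|W|\ge2s|I|$, and (F3) applies. ∎

## 3. Decompositions with repeated vertices

A *pattern* on a graph $H$ labels each edge $vv'$ with an edge $tt'$ of $T$, and specifies which end plays $t$ and which plays $t'$. Let $E(v,t,t')$ be the set of edges in which $v$ plays $t$ and the other end plays $t'$. We require that
$$n(v,t):=|E(v,t,t')|$$
does not depend on the choice of the neighbour $t'$ of $t$.

A pattern can be *assembled* as follows. Choose bijections $\sigma_{v,t,t'}:E(v,t,t')\to[n(v,t)]$. Form a graph on the triples $(v,t,i)$ with $i\in[n(v,t)]$, in which each $e=vv'\in E(v,t,t')$ joins
$$(v,t,\sigma_{v,t,t'}(e))\quad\text{to}\quad(v',t',\sigma_{v',t',t}(e)).$$
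This graph is a covering of the tree $T$, so each component is isomorphic to $T$. We obtain a family of homomorphisms $T\to H$ that together use each edge exactly once. Exactly $n(v,t)$ of them map $t$ to $v$. They need not be injective.

The next proposition follows the approach of Merker [14] and Hasanvand [6]. We give a proof because we need both bounds on $n(v,t)$.

**Proposition 5.** Let $H$ be a bipartite graph of size divisible by $m$. Suppose it has edge-disjoint spanning subgraphs $H_0,H_1,H_2$, where $H_0$ is $3m$-tree-connected and $H_1,H_2$ are $200m$-tree-connected. Then $H$ has a pattern such that, for every vertex $v$ and every non-leaf $t$ of $T$,
$$\frac{\min(d_{H_1}(v),d_{H_2}(v))}{20m}\le n(v,t)\le\frac{20\,d_H(v)}m .$$

*Proof.* Let $A,B$ be the colour classes of $T$, where $B$ contains at least $\ell/2$ leaves. Let $V_1,V_2$ be the sides of $H$. Orient $H_i$ away from $V_i$ for $i=1,2$. By (F2), orient the other edges so that all out-degrees in $H$ are divisible by $m$. It suffices to apply the following claim to the edges leaving $V_1$ and, separately, to those leaving $V_2$.

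**Claim.** Let $H$ be a $200m$-tree-connected bipartite graph with sides $X,Y$, and suppose that $d(x)=m\,a(x)$ with $a(x)$ an integer for all $x\in X$. Then $H$ has a pattern in which vertices of $X$ play only vertices of $A$, and vertices of $Y$ play only vertices of $B$. For each such pair $(v,t)$ with $t$ a non-leaf, $d(v)/(20m)\le n(v,t)\le20d(v)/m$.

Let $m_1,m_2,m_3$ count the edges of $T$ whose end in $B$ has degree $1$, degree $2$, and degree at least $3$, respectively. The degrees that are at least $3$ sum to at most $3(\ell-2)$. Hence $m_3\le6m_1$, and so $m_3\le6m/7$.

Put $q_2=2$ and $q_3=m_3$. We will partition $E(H)$ into $E_1,E_2,E_3$ with $d_{E_i}(x)=m_i a(x)$ for $x\in X$, such that for $y\in Y$ and $i\in\{2,3\}$,
$$q_i\mid d_{E_i}(y),\qquad 0.07\,\frac{m_i d(y)}m\le d_{E_i}(y)\le13\,\frac{m_i d(y)}m. \tag{1}$$
If $m_i=0$, we omit this condition and take all subgraphs with index $i$ to be empty.

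*Reserving edges.* Divide the spanning trees into two sets of $100m$, one for each $i\in\{2,3\}$. Apply Lemma 3 to the union of each set to select $4q_i$ trees. By (E3), these contain $2q_i$ edge-disjoint connected even spanning subgraphs, whose union we call $J_i$. Since $d(v)\ge200m$ and $q_i\ge2$,
$$d_{J_i}(v)\le\frac{q_i d(v)}{25m}+4\le\frac{q_i d(v)}{20m}.$$
Let $R=H-J_2-J_3$. Then $d_R(v)\ge0.95\,d(v)$ for all $v$. As $q_2+q_3\le8m_1$, we also have $d_R(x)\ge(m_2+m_3)a(x)$ for $x\in X$.

*Choosing most of $E_2$ and $E_3$.* Define the integers
$$g_i(x)=m_i a(x)-\tfrac12d_{J_i}(x)\in[\,0.975\,m_i a(x),\ m_i a(x)\,].$$
Give each edge of $R$ at $x$ the weight $g_3(x)/d_R(x)$. These weights lie between $0.975\,m_3/m$ and $m_3/(0.95m)\le0.91$. By (E4), they round to a subgraph $R_3$ with degrees $g_3(x)$ on $X$.

The graph $R'=R-R_3$ satisfies $d_{R'}(v)\ge0.09\,d_R(v)-1\ge0.08\,d(v)$ for all $v$, and $d_{R'}(x)\ge m_2a(x)$ on $X$. So the weights $g_2(x)/d_{R'}(x)$ on $R'$ lie between $0.975\,m_2/m$ and $\min(1,12.5\,m_2/m)$. They round to a subgraph $R_2$ with degrees $g_2(x)$ on $X$. For $i\in\{2,3\}$ and $y\in Y$ we have
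$$0.078\,\frac{m_i d(y)}m-1\le d_{R_i}(y)\le12.5\,\frac{m_i d(y)}m+1.$$

*Correcting residues.* Follow an Euler tour in each of the $2q_i$ subgraphs forming $J_i$, and replace each passage $yxy'$ through $X$ by an edge $yy'$. This gives a $4q_i$-edge-connected multigraph $J_i^*$ on $Y$, with
$$e(J_i^*)+e(R_i)=m_i\sum_{x\in X} a(x)\equiv0\pmod{q_i}.$$
By (F2), orient $J_i^*$ with out-degrees congruent to $-d_{R_i}(y)$ modulo $q_i$. For each passage $yxy'$ oriented from $y$ to $y'$, add the edge $xy$ to $R_i$. The resulting set $E_i$ has the required degrees on $X$ and satisfies (1). Let $E_1$ consist of all remaining edges.

*Labelling.* At each $x\in X$, share the edges of $E_1$ equally among the $m_1$ corresponding labels. By (E4), split $E_3$ into $m_3$ classes with equal degrees, one for each corresponding label.

By (F5), split $E_2$ into $m_2/2$ even subgraphs, one for each degree-two vertex $b\in B$. Each has degree exactly $2a(x)$ at $x\in X$. Give it an Eulerian orientation, and use the two directions between $X$ and $Y$ as the two labels at $b$.

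This is a pattern with $n(x,t)=a(x)$ for $t\in A$. For a non-leaf $b\in B$, the number $n(y,b)$ is within $1$ of the appropriate $d_{E_i}(y)/m_i$. The claim follows from (1) and $d(y)\ge200m$. ∎

## 4. Switching: proof of Theorem 1

We first show that hanging edges can absorb any set of uncovered edges.

**Lemma 6.** Suppose that each vertex of a graph $G$ is assigned $m$ incident edges, called its *hanging edges*, with no edge assigned twice. Let $M$ be the set of hanging edges. Let $R$ be a spanning subgraph of $G-M$ with minimum degree at least $6m^2$. Then there is a set $P\subseteq E(R)$ with the following property. For every $N\subseteq E(G)\setminus(P\cup M)$ there is $M'\subseteq M$ such that $P\cup N\cup M'$ has a $T$-decomposition.

*Proof.* Delete a leaf of $T$, and root the remaining tree $T^-$ at the neighbour of that leaf. Let $S$ consist of $m$ copies of $T^-$ with their roots identified.

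Apply Lemma 4 with $s=m(m-1)$ and $z=m$. We obtain edge-disjoint copies of $S$ in $R$, one rooted at each vertex $v$ and avoiding the other ends of the hanging edges of $v$. Let $P$ be their union.

Given $N$, remove copies of $T$ from it for as long as possible. Every graph of minimum degree at least $m$ contains $T$. So what remains is $(m-1)$-degenerate, and has an orientation with out-degrees at most $m-1$.

At each vertex $v$, assign its out-edges $vw$ to distinct copies of $T^-$ rooted at $v$, so that the copy receiving $vw$ does not contain $w$. This can be done greedily, since $w$ lies in at most one of the $m$ copies. Each assigned edge completes a copy of $T$. Complete the other copies of $T^-$ at $v$ with distinct hanging edges of $v$, and let $M'$ be the set of hanging edges used. ∎

*Proof of Theorem 1.* Put $C_1=10^{10}$ and $K=40000$. Let $G$ be $C_1m^2$-edge-connected, with size divisible by $m$.

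**Step 1: a sparse graph.** By (E1) and (F1), $G$ has a $(C_1m^2/4)$-tree-connected spanning bipartite subgraph. By Lemma 3, this contains a union $F$ of $1000m$ edge-disjoint spanning trees with
$$d_F(v)\le\frac{5000\,d_G(v)}{C_1m}.$$
By (F4), split $F$ into a $1000m$-edge-connected graph $F^*$ of maximum degree less than $2000m$. This graph is simple and bipartite. We identify its edges with those of $F$, and write $\pi(u)$ for the vertex of which $u$ is a clone. Each vertex $v$ has at most $5d_G(v)/(C_1m^2)$ clones.

The graph $F^*$ has $500m$ edge-disjoint spanning trees. Use $403m$ of them to form $H_0,H_1,H_2$ as in Proposition 5. The union of $2m$ others has minimum degree at least $2m$. By (E2), it supplies $m$ hanging edges for each vertex of $G$. Call the set of these edges $M$.

By (E2), split $G-F$ into spanning subgraphs $R_1,R_2,R_3$ with degrees at least $d_G(v)/10$. Let $P\subseteq E(R_3)$ be given by Lemma 6.

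**Step 2: hanging branches.** Root $T$ at a non-leaf $r$. Let $T_t$ be the subtree formed by $t$ and its descendants, rooted at $t$. For $t\ne r$, let $T^t=T-V(T_t)$, rooted at the parent of $t$. For a clone $u$, put $Z(u)=\pi(N_{F^*}(u))$.

For every clone $u$, every non-leaf $s$ of $T$ and every $i\in[K]$, choose in $R_1$ a *lower tree* $L(u,s,i)$. This is a copy of $T_s$ that is rooted at $\pi(u)$ and avoids $Z(u)$. For a leaf $s$, let $L(u,s,i)$ be the single vertex $\pi(u)$.

Next, for every clone $u$, every $t\ne r$ with parent $s$, and every $i\in[K]$, choose in $R_2$ an *upper tree* $U(u,t,i)$. This is a copy of $T^t$ that is rooted at $\pi(u)$ and avoids
$$V(L(u,s,i))\ \cup\bigcup_{u'\in N_{F^*}(u),\ j\in[K]}V(L(u',t,j)).$$

Two applications of Lemma 4 allow us to choose all these trees edge-disjoint. In each application the trees have at most $m$ edges, the avoided sets have at most $4000Km^2$ vertices, and $c(v)\le5Kd_G(v)/(C_1m)$. The required inequality is
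$$\frac{d_G(v)}{10}\ge2(m+4000Km^2)+\frac{20K}{C_1}d_G(v),$$
which holds since $d_G(v)\ge C_1m^2$. Let $P'$ be the set of edges in all lower and upper trees.

For a non-leaf $s$, the *packet* $(u,s,i)$ consists of $L(u,s,i)$ and the trees $U(u,t,i)$ for the children $t$ of $s$. The packets partition $P'$. We record two properties.

**(a)** *Each packet has a $T$-decomposition.* For each child $t$ of $s$, attach to $U(u,t,i)$ the branch of $L(u,s,i)$ that corresponds to the edge $st$ together with $T_t$.

**(b)** *If $uu'\in E(F^*)$, $t\ne r$ and $i,j\in[K]$, then $U(u,t,i)$, the edge $\pi(u)\pi(u')$ and $L(u',t,j)$ form a copy of $T$.* Indeed, the upper tree avoids the lower tree. Its root $\pi(u)$ differs from $\pi(u')$ and belongs to $Z(u')$, so it is not in the lower tree either.

**Step 3: switching hanging edges.** Apply Lemma 6 to $N=E(G)\setminus(P\cup P'\cup E(F))$. This decomposes $P\cup N\cup M'$ for some $M'\subseteq M$. It remains to decompose $P'$ together with $H=F^*-M'$.

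By (a), $m$ divides $|P'|$, so it also divides $e(H)$. Since $H$ contains $H_0,H_1,H_2$, Proposition 5 gives a pattern on $H$ with $n(u,s)\le K$ for every non-leaf $s$. Assemble it into homomorphisms $\varphi:T\to H$.

For each clone $u$ and each non-leaf $s$, give the homomorphisms with $\varphi(s)=u$ distinct indices $i(\varphi,s)\in[K]$. For a leaf $s$, put $i(\varphi,s)=1$.

**Step 4: switching hanging branches.** Fix $\varphi$. For every $s\in V(T)$ and every child $t$ of $s$, write
$$L_s=L(\varphi(s),s,i(\varphi,s)),\qquad U_t=U(\varphi(s),t,i(\varphi,s)).$$
The tree $L_r$ is a copy of $T$. By (b), so is
$$U_t\ \cup\ \{\varphi(st)\}\ \cup\ L_t$$
for each $t\ne r$ with parent $s$. These $m+1$ copies use exactly the edges of $\varphi$ and of the packets $(\varphi(s),s,i(\varphi,s))$, where $s$ ranges over the non-leaves.

Different homomorphisms use different packets. Decomposing the unused packets by (a) completes the proof. ∎

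## 5. Trees with many leaves

The following proposition proves Theorem 2 when $m\le8\ell$.

**Proposition 7.** Every $4000m$-edge-connected graph $G$ with minimum degree $\delta\ge12800m^4$ and size divisible by $m$ has a $T$-decomposition.

We use the local lemma for random bijections [13, 5] in the following form. Choose finitely many bijections independently and uniformly. Suppose that each bad event is a conjunction of prescriptions $\sigma(x)=y$. Call two events *adjacent* if they contain prescriptions for the same $\sigma$ with the same argument or the same value. If the events adjacent to any given event, including itself, have total probability at most $1/4$, then with positive probability no bad event occurs.

**Lemma 8.** If a graph $H$ has a pattern with $n(v,t)\ge16m^3$ for all $v$ and all non-leaves $t$, then $H$ has a $T$-decomposition.

*Proof.* Assemble the pattern using independent uniformly random bijections. A bad event is specified by three things:

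- a path $Q$ of length at least two in $T$;
- a closed walk in $H$ whose edges carry the successive labels of $Q$;
- an index at each internal position of the walk.

The event says that, at each internal position, both incident edges of the walk receive the specified index. It has at most $2m$ prescriptions. If no bad event occurs, all the assembled homomorphisms are injective.

Fix a bijection and one of its arguments or values. This amounts to fixing an edge of $H$ or a triple $(v,t,i)$. For a given $Q$, the bad events involving this argument or value are mutually exclusive. Each implies that the assembled copy through the fixed edge or triple maps both ends of $Q$ to one vertex.

Expose this copy along $Q$, working outwards from the fixed edge or triple. The last edge exposed is uniformly distributed on a set $E(v,t,t')$ with $t$ a non-leaf. Since $H$ is simple, at most one choice closes the walk. So these events have total probability at most $1/(16m^3)$.

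There are at most $m^2$ paths $Q$, and a bad event involves at most $4m$ arguments and values. The events adjacent to it therefore have total probability at most $1/4$. ∎

*Proof of Proposition 7.* By (E1) and (F1), $G$ has a $1000m$-tree-connected spanning bipartite subgraph $G_b$ of minimum degree at least $\delta/2$. Select $403m$ spanning trees by Lemma 3, and form $H_0,H_1,H_2$ from them. The rest of $G_b$ has minimum degree at least $\delta/4-4$. By (E2), it splits into four spanning subgraphs of minimum degree at least $\delta/40$.

Add the first of these to $H_1$ and the second to $H_2$. Take hanging edges $M$ from the third, and use the fourth as $R$ in Lemma 6. Apply that lemma with $N$ consisting of all edges outside $P$, $M$, $H_0$, $H_1$ and $H_2$.

The uncovered graph is bipartite, contains $H_0,H_1,H_2$, and has size divisible by $m$. Proposition 5 gives a pattern on it with $n(v,t)\ge\delta/(800m)\ge16m^3$ for all non-leaves $t$. Lemma 8 finishes the proof. ∎

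## 6. Trees with few leaves: proof of Theorem 2

We may now assume that $m>8\ell$. The edges of $T$ split into fewer than $2\ell$ paths whose internal vertices have degree two in $T$. One of them, $t_0t_1\dots t_p$, has length $p\ge m/(2\ell)>4$. Put
$$h=p-2\ge \frac m{4\ell}.$$

For a function $\psi$ on the edges of a directed multigraph, let $\partial\psi(v)$ be its sum over the edges leaving $v$ minus its sum over those entering $v$.

**Lemma 9.** Let $\Gamma$ be a $13\ell$-tree-connected multigraph with a fixed orientation. Let $\beta:V(\Gamma)\to\mathbb Z$ have sum divisible by $m$. Then there is $\psi:E(\Gamma)\to\{0,\dots,h\}$ with $\partial\psi\equiv\beta\pmod m$.

*Proof.* Put $q=4\ell$ and $w=m/q\le h$. Working inwards from the leaves of one spanning tree, choose real values $\psi_0\in[0,w)$ on that tree so that $\gamma=(\beta-\partial\psi_0)/w$ is integer-valued. The condition at the root holds automatically, and the sum of $\gamma$ is divisible by $q$.

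The other edges form a $3q$-edge-connected multigraph. Reversing a set $E'$ of them changes the out-degrees by $-\partial\mathbf 1_{E'}$. So (F2) gives a set $E'$ with $\partial\mathbf 1_{E'}\equiv\gamma\pmod q$.

The function $\psi_1=\psi_0+w\mathbf 1_{E'}$ takes values in $[0,h]$, and $\partial\psi_1$ is integral and congruent to $\beta$ modulo $m$. By the integrality of network flows, there is an integer-valued $\psi$ with the same bounds and $\partial\psi=\partial\psi_1$. ∎

Let $G$ satisfy the hypotheses of Theorem 2. Put
$$k=52\ell,\qquad\lambda=10^{10}m^2,\qquad D=C_2m^3,\qquad\Lambda=C_3m^4.$$
We choose the absolute constants $C_2$, $C_3$ and $C$ sufficiently large, in that order. Note that $k<7m$.

### Step 1: links

A *link* is a path of length one or two in $G$. We also regard it as an edge joining its ends. Following an idea of [3], we find a family $\Phi$ of edge-disjoint links with these properties:

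- as a multigraph on $V(G)$, $\Phi$ is $k$-tree-connected and has maximum degree at most $4k$;
- the spanning subgraph $G'$ formed by the edges in no link has minimum degree at least $\delta(G)/2-4$.

The graph $G$ is $4k$-tree-connected. By Lemma 3, take $2k$ edge-disjoint spanning trees with total degree at most $d_G(v)/2+4$. By (E3), they contain $k$ edge-disjoint connected even spanning subgraphs. Directing each tree towards a root orients each of these subgraphs with out-degrees at most two.

Treat each subgraph separately. Suppose some vertex has three entering edges $e_1,e_2,e_3$ that have not yet been paired. The sets $\{e_1,e_2\}$ and $\{e_1,e_3\}$ cannot both be edge cuts, since a cycle through $e_1$ would then contain all three edges. Replace a pair that is not a cut by a single link joining its two tails. The multigraph remains connected and even.

When no such vertex remains, regard each unpaired edge as a link. In each subgraph, a vertex is now an end of at most two links through its entering edges, and at most two through its leaving edges. This gives $\Phi$.

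### Step 2: cells

We remove the vertices of $G'$ in stages, adapting the use of minimal cuts in [10].

If the current graph has a vertex of degree less than $D$, remove it and call it *loose*. Otherwise, take a minimal nonempty set $X$ with at most $8\lambda$ edges to the rest of the current graph. Remove $X$ and call it a *cell*.

For a cell $X$, the graph $G'[X]$ has minimum degree at least $D-8\lambda$. It is also $4\lambda$-edge-connected. Indeed, in any bipartition of $X$, one side sends at most $4\lambda$ edges to the current graph outside $X$. That side would contradict minimality if fewer than $4\lambda$ edges joined the two sides.

By (F1), Lemma 3 and (E2), $G'[X]$ decomposes into $\lambda$ *protected* spanning trees and three spanning subgraphs $R_1(X),R_2(X),R_3(X)$ of minimum degree at least $D/20$.

Direct each edge of $G'$ that is not inside a cell towards the end removed first. Call these edges *arcs*. At most $8\lambda$ arcs enter each cell. Fewer than $D$ arcs enter each loose vertex, so at least $\delta(G')-D$ leave it.

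### Step 3: merging

We maintain a partition of $V(G)$ into *blocks*, each of which is a *cluster* or a single *free* vertex. Initially the clusters are the cells, and the free vertices are the loose vertices.

**Claim.** If there are at least two blocks, we can choose clusters $Q_1,\dots,Q_r$ and a set $W$ of free vertices, with $r\ge1$ and $r+|W|\ge2$, and reserve the following pairwise edge-disjoint objects.

1. For each $v\in W$, at least $\Lambda/3$ arcs from $v$ to $Q_1\cup\dots\cup Q_r$, called its *supply*.
2. Links that form $13\ell$ edge-disjoint spanning trees on $\{Q_1,\dots,Q_r\}$. Each link either belongs to $\Phi$ or consists of two arcs leaving a vertex of $W$.

*Proof.* Form a multigraph $\Gamma$ whose vertices are the blocks. Its edges are the links of $\Phi$ joining different clusters, and the arcs from free vertices to clusters. Suppose there are $b$ blocks, of which $f$ are free.

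At least $k(b-1)$ links of $\Phi$ join different blocks, and at most $4kf$ of them have a free end. At least $(\delta(G')-2D)f$ arcs go from free vertices to clusters. Since $C$ is large,
$$e(\Gamma)\ge k(b-1)+\Lambda f .$$

For a set $S$ of blocks, let $f(S)$ count its free vertices. Choose a minimal $S$ with $|S|\ge2$ and
$$e(\Gamma[S])\ge k(|S|-1)+\Lambda f(S). \tag{2}$$
Every nonempty proper subset $S'$ of $S$, including a singleton, satisfies
$$e(\Gamma[S'])\le k(|S'|-1)+\Lambda f(S'). \tag{3}$$
Sum (3) over the parts of a nontrivial partition of $S$ and compare with (2). By (F1), $\Gamma[S]$ is $k$-tree-connected. Taking $S'=S\setminus\{v\}$ shows that every free $v\in S$ has degree at least $\Lambda$ in $\Gamma[S]$. The free vertices are independent in $\Gamma$, so $S$ contains a cluster. Let $Q_1,\dots,Q_r$ be the clusters in $S$, and let $W$ be its set of free vertices.

Use Lemma 3 to choose $k/2=26\ell$ spanning trees of $\Gamma[S]$. They leave at least $\Lambda/2-4\ge\Lambda/3$ arcs at each $v\in W$, which form its supply.

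By (E3), the trees contain $13\ell$ edge-disjoint connected even spanning subgraphs. Follow an Euler tour of each, and turn every passage through a free vertex into a link. Each tour gives a connected multigraph on $\{Q_1,\dots,Q_r\}$, from which we reserve a spanning tree. ∎

Replace the chosen blocks by the single cluster $Q_1\cup\dots\cup Q_r\cup W$, and repeat until $V(G)$ is one cluster. Nothing is reserved twice. Indeed, after a merge, its reserved links of $\Phi$ have both ends in one cluster, and its reserved arcs no longer have free tails.

We say that the edges of $G'[X]$ *belong* to the cell $X$. The edges belonging to a merged cluster are those belonging to its constituent clusters, together with those reserved at that merge.

### Step 4: covering the edges outside the cells

A *partial copy* is an embedding in $G$ of a subtree $T'$ of $T$. For $t\in V(T')$, consider the component of $T-E(T')$ containing $t$, rooted at $t$. If it has an edge, we call it a *request*, located at the image of $t$.

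We build edge-disjoint partial copies with three operations.

- **Start on an arc.** Map a leaf edge of $T$ to the arc, with the leaf at its tail. This creates a request of size $m-1$ at its head.
- **Start on a link.** Suppose the link goes from $x$ to $y$ and has length $j\in\{1,2\}$. Choose an *offset* $i\in\{0,\dots,h\}$ and map $t_i\dots t_{i+j}$ to the link. This creates requests at $x$ and $y$ of sizes $\alpha+i$ and $m-j-\alpha-i$, where $\alpha$ is the size of the component of $T-t_0t_1$ containing $t_0$. Size zero means no request.
- **Push a request** located at a loose vertex $v$. Map the edges at the root of the request to unused supply arcs of $v$ whose heads are outside the partial copy. The request is replaced by at most one request at each of these heads.

Each arc creates at most one request, located at its head. Each link of $\Phi$ creates at most one request at each end. Hence at most $D+4k$ requests are ever located at a given loose vertex. Since $\Lambda/3\ge m(D+4k)+m+1$, pushing is always possible.

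Define the *charge* of a cluster $Q$ to be the number of uncovered edges belonging to $Q$, minus the total size of the requests located in $Q$.

First start a partial copy on each unreserved arc, and on each unreserved link of $\Phi$ with offset $0$. The charge of $V(G)$ is now $e(G)$ minus $m$ times the number of partial copies. So it is divisible by $m$.

We now undo the merges in reverse order, maintaining three properties:

1. the uncovered edges are exactly those belonging to the current clusters;
2. every request is located in a current cluster;
3. every current cluster has charge divisible by $m$.

To undo the merge $Q=Q_1\cup\dots\cup Q_r\cup W$, push all requests located in $W$. Then start a partial copy on each remaining supply arc of $W$, and on each link reserved at this merge. All new requests lie in $Q_1\cup\dots\cup Q_r$, so properties 1 and 2 hold for the finer partition.

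Pushing leaves the charge of $Q$ unchanged, and starting a copy lowers it by $m$. Therefore, whatever offsets we use, the charges of $Q_1,\dots,Q_r$ sum to a multiple of $m$.

Raising by one the offset of a link from $Q_i$ to $Q_j$ lowers the charge of $Q_i$ by one and raises that of $Q_j$ by one. Apply Lemma 9 to the reserved links, taking $\beta$ to be the charges obtained when all their offsets are zero. This gives offsets for which every $Q_i$ has charge divisible by $m$, so property 3 holds too.

After all merges are undone, the uncovered edges are exactly the edges of the graphs $G'[X]$. All requests lie in cells, and each cell has charge divisible by $m$.

### Step 5: completing the copies

There are two kinds of remaining requests. Those created at the ends of links of $\Phi$ number at most $4k$ per vertex, and at most two per partial copy. All others were created at heads of arcs, and number at most $8\lambda$ per cell.

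From each partial copy that has a request of the first kind, select one such request. By Lemma 4, embed the selected requests edge-disjointly in the graphs $R_1(X)$, each avoiding the vertices of its own partial copy. This is possible because
$$D/20\ge2(2m+1)+16km.$$
Embed the remaining requests of the first kind in the graphs $R_2(X)$ in the same way, avoiding the enlarged partial copies.

Embed the requests of the second kind greedily in the graphs $R_3(X)$, one edge at a time. They use at most $8\lambda m$ edges in each cell. Since $D/20>8\lambda m+m+1$, there is always an unused edge leading outside the current partial copy.

Every partial copy is now a copy of $T$. The number of edges left in a cell equals its charge at the end of Step 4, so it is divisible by $m$. These edges include the $\lambda$ protected spanning trees, so they form a $\lambda$-edge-connected graph. Theorem 1 decomposes each of these graphs. This proves Theorem 2. ∎
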